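\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{convention*}{Convention}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\N}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\dd}{\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
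\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\wa}{w_{(1)}}
\newcommand{\wb}{w_{(2)}}

\title[Lie-Rinehart algebras and acyclic Lie $\infty$-algebroids]{Lie-Rinehart algebras and acyclic Lie $\infty$-algebroids:\\ a short proof of the equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Laurent-Gengoux and Louis that a free resolution of a Lie-Rinehart algebra carries a Lie $\infty$-algebroid structure, and that this structure is universal up to homotopy. Brackets, morphisms and homotopies all come from one elementary induction on the degree, each step of which lifts a linear map from a projective module. A homotopy is obtained by correcting the straight line between two morphisms. The proof needs no bicomplex, no integration of differential equations and no gluing of homotopies. It applies to all projective resolutions and yields polynomial homotopies.
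\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

When a module with a Lie bracket is replaced by a resolution, the Jacobi identity usually survives only up to homotopy, and a Lie $\infty$-structure appears. This happens in field theory \cite{BFLS} and in the study of singular foliations \cite{Lavau,LLS}. The general algebraic statement is due to Laurent-Gengoux and Louis \cite{LL}; see also \cite{Louis,LLR}. For an arbitrary Lie-Rinehart algebra $\A$ over a commutative algebra $\cO$, it has two parts:
\begin{enumerate}
\item \emph{Existence} \cite[Theorem 2.1]{LL}. The differential of any free resolution $\E$ of $\A$ extends to a Lie $\infty$-algebroid structure over $\A$.
\item \emph{Universality} \cite[Theorem 2.4]{LL}. Every Lie $\infty$-algebroid over $\A$ maps to $\E$, in only one way up to homotopy.
\end{enumerate}
Together they identify the category of Lie-Rinehart algebras with the homotopy category of acyclic Lie $\infty$-algebroids. The purpose of this article is to prove both parts more simply, with the same morphisms and without any finiteness assumption.

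The proof in \cite{LL}, like that in \cite{LLS}, goes by induction on the arity. Each obstruction is a cocycle in an auxiliary bicomplex, and the first brackets and the first Taylor coefficients of a morphism are treated separately. To compare two morphisms, one solves a differential equation for each arity, then glues the resulting infinite sequence of homotopies. We proceed differently:
\begin{enumerate}
\item The induction is on the \emph{total degree} of the arguments, in all arities at once. Since all degrees are negative, each step is an equation $\dd\circ b=c$, with $c$ a known linear map from a projective module to the cycles of an exact complex (Lemma \ref{lem:correction}). The bicomplexes and the Richardson-Nijenhuis calculus disappear.
\item The $\cO$-linearity of the obstructions is checked before the induction, by a computation valid in all arities (Lemma \ref{lem:linear}).
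\item Uniqueness needs no induction of its own. The straight line between two morphisms satisfies the morphism equation at its two ends. The statement that produces morphisms (Proposition \ref{prop:lift}) corrects this line into a homotopy.
\end{enumerate}
The conclusions are slightly stronger than those of \cite{LL}:
\begin{enumerate}
\item[a)] the resolution may be projective instead of free;
\item[b)] homotopies are polynomial instead of piecewise rational.
\end{enumerate}

Several ingredients are borrowed. Killing obstructions by exactness is the method of \cite{BFLS,LLS,LL}. The initial almost Lie bracket and the fact that the obstructions are $\cO$-linear come from \cite{LLS,LL}, and are proved again here. Induction on the degree is how one proves the comparison theorem for resolutions \cite{CE} and constructs twisting cochains \cite{Brown}. Obtaining a homotopy by lifting to a path object is Quillen's argument \cite{Quillen}. Path objects made of polynomial forms come from rational homotopy theory \cite{BG}, and were used for Lie algebroids in \cite{Vezzosi} and \cite[Section 5]{Nuiten}.

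There is also a model-categorical approach to the subject. Nuiten \cite{Nuiten} constructs a semi-model structure on $L_\infty$-algebroids and describes mapping spaces by means of $\infty$-morphisms. Fr\'egier and Juarez-Ojeda \cite{FJ} deduce analogues of the two theorems, for cofibrant replacements and strict morphisms. Pi\v{s}talo \cite{Pistalo} proves lifting properties and uniqueness of resolutions over a varying differential graded base. Proposition \ref{prop:lift} is a lifting property of the same family. For resolutions of finite rank in each degree of a singular foliation, Zeng states that the polynomial mapping spaces are contractible; we know this result only from its summary in \cite[Section 2]{Zeng}. A proof by cofibrant replacement requires free algebroids and the semi-model structure, then a cobar construction to reach $\infty$-morphisms, and a transfer theorem \cite{Campos,CCN} to reach a prescribed resolution. We use none of these. We take for granted only the standard formulas for symmetric co-algebras and for extension of scalars, which are recalled below.

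Section \ref{sec:defs} contains the definitions. Section \ref{sec:main} states and proves the theorems. Section \ref{sec:examples}, on which the proofs do not depend, makes the construction explicit in two cases.

\begin{convention*}
We fix a field $\K$ of characteristic zero and a commutative unital $\K$-algebra $\cO$. Tensor products and linear maps are over $\K$ unless $\cO$ is mentioned. We write $X[f]$ for the value of $X\in\Der(\cO)$ on $f\in\cO$, and we follow the Koszul sign rule.
\end{convention*}

\section{Lie-Rinehart algebras and Lie $\infty$-algebroids}\label{sec:defs}

The objects and morphisms are those of \cite{LL}, but we gather all brackets, or all Taylor coefficients, into a single map.

\subsection{Lie-Rinehart algebras}

A \emph{Lie-Rinehart algebra} is an $\cO$-module $\A$ with a $\K$-bilinear Lie bracket and an $\cO$-linear Lie algebra morphism $\rho_\A\colon\A\to\Der(\cO)$, the \emph{anchor}, such that $[a,fb]=f[a,b]+\rho_\A(a)[f]\,b$. Its morphisms are the $\cO$-linear maps that respect brackets and anchors.

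\subsection{Lie $\infty$-algebroids, morphisms and homotopies}

\subsubsection{Graded symmetric algebras}

Let $\E$ be a graded vector space and $S(\E)=\bigoplus_{k\geq0}S^k(\E)$ its graded symmetric algebra over $\K$, with projection $\pr\colon S(\E)\to\E$. A \emph{word} of \emph{arity} $k$ is a product $w=x_1\cdots x_k$ of homogeneous elements. Its \emph{degree} is $|w|=\sum|x_i|$. The co-product is the algebra morphism with $\Delta x=x\otimes1+1\otimes x$ for $x\in\E$. It is graded co-commutative, and we write $\Delta w=\wa\otimes\wb$, with the sum understood.

All linear maps $S(\E')\to\E$ are assumed to vanish on $1$. We use two standard facts (see, e.g., \cite{Manetti}).
\begin{enumerate}
\item Co-algebra morphisms $\Phi\colon S(\E')\to S(\E)$ with $\Phi(1)=1$ correspond bijectively to maps $\phi=\pr\circ\Phi$ of degree $0$. The element $\Phi(w)$ is the sum of the products $\phi(w_1)\cdots\phi(w_r)$, with Koszul signs, over the unordered partitions of $w$ into non-empty subwords.
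\item A \emph{$\Phi$-co-derivation} is a map $H$ with $\Delta H=(H\otimes\Phi+\Phi\otimes H)\Delta$ and $H(1)=0$. These correspond bijectively to maps $h=\pr\circ H$, by
\begin{equation}\label{eq:coder}
H(w)=h(\wa)\cdot\Phi(\wb).
\end{equation}
For $\Phi=\id$ one speaks of a \emph{co-derivation}.
\end{enumerate}
We always denote by $\Phi,\Psi$ the co-algebra morphisms attached to $\phi,\psi$.

When $\E'$ and $\E$ are graded $\cO$-modules, a map $T\colon S(\E')\to\E$ is \emph{$\cO$-multilinear} if $T(w\cdot fy)=fT(w\cdot y)$ for all $w\in S(\E')$, $y\in\E'$ and $f\in\cO$. Equivalently, $T$ is an $\cO$-linear map on $\bigoplus_{k\geq1}\bigodot^k\E'$, where $\bigodot^k$ is the graded symmetric power over $\cO$. If $\E'$ is projective in each degree, so is $\bigodot^k\E'$, being a direct summand of the $k$-th tensor power over $\cO$.

\subsubsection{Jacobiator and curvature}

\emph{Brackets} on $\E$ are a linear map $\ell\colon S(\E)\to\E$ of degree $+1$. We denote by $\ell_k$ its restriction to $S^k(\E)$, and by $Q(w)=\ell(\wa)\cdot\wb$ its co-derivation. Let $\ell'$ be brackets on $\E'$, and let $\phi\colon S(\E')\to\E$ have degree $0$. The \emph{Jacobiator} of $\ell$ and the \emph{curvature} of $\phi$ are
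\[
J(\ell)=\ell\circ Q,\qquad R(\phi)=\ell\circ\Phi-\phi\circ Q'.
\]
Since $Q^2$ is a co-derivation and $Q\Phi-\Phi Q'$ is a $\Phi$-co-derivation, \eqref{eq:coder} gives
\begin{equation}\label{eq:defects}
Q^2(w)=J(\ell)(\wa)\cdot\wb,\qquad (Q\Phi-\Phi Q')(w)=R(\phi)(\wa)\cdot\Phi(\wb).
\end{equation}
One calls $(\E,\ell)$ a \emph{Lie $\infty$-algebra} if $J(\ell)=0$, that is, $Q^2=0$. One calls $\phi$ a \emph{Lie $\infty$-morphism} if $R(\phi)=0$, that is, $Q\Phi=\Phi Q'$.

A linear map $p\colon(\E,\ell)\to(\G,\ell_\G)$ of degree $0$ is \emph{strict} if $p\circ\ell=\ell_\G\circ S(p)$. In that case $S(p)\circ Q=Q_\G\circ S(p)$. As $S(p)\circ\Phi$ is the co-algebra morphism of $p\circ\phi$, we get
\begin{equation}\label{eq:natural}
p\circ J(\ell)=J(\ell_\G)\circ S(p),\qquad p\circ R(\phi)=R(p\circ\phi).
\end{equation}

\subsubsection{Lie $\infty$-algebroids over a Lie-Rinehart algebra}

Let $\ell$ be brackets on a graded $\cO$-module $\E$. An \emph{anchor} for $\ell$ is an $\cO$-linear map $\rho\colon\E_{-1}\to\Der(\cO)$, extended by zero to the other arities and degrees of $S(\E)$, such that
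\begin{equation}\label{eq:leibniz}
\ell(w\cdot fy)=f\,\ell(w\cdot y)+\rho(w)[f]\,y\qquad\text{for all }w\in S(\E),\ y\in\E,\ f\in\cO.
\end{equation}
This says that $\ell_2$ obeys the Leibniz rule and that the other $\ell_k$ are $\cO$-multilinear.

\begin{definition}
An \emph{almost Lie $\infty$-algebroid} is a graded module $\E=\bigoplus_{n\geq1}\E_{-n}$, with every $\E_{-n}$ projective over $\cO$, together with brackets $\ell$ and an anchor $\rho$ such that
\begin{equation}\label{eq:anchor}
\rho\circ\ell_1=0,\qquad \rho(\ell_2(x,z))=[\rho(x),\rho(z)]\quad\text{for }x,z\in\E_{-1}.
\end{equation}
It is a \emph{Lie $\infty$-algebroid} if $J(\ell)=0$. It is then \emph{acyclic} if $(\E,\ell_1)$ is exact in degrees $\leq-2$.
\end{definition}

We regard a Lie-Rinehart algebra $\A$ as a Lie $\infty$-algebra concentrated in degree $-1$, with $\ell_2=[\cdot,\cdot]$.

\begin{definition}
A \emph{hook} from $(\E,\ell,\rho)$ to $\A$ is a strict $\cO$-linear map $\pi\colon\E\to\A$ with $\rho=\rho_\A\circ\pi$. Strictness means\footnote{The condition $\pi\circ\ell_1=0$ is implicit in \cite{LL}. It is necessary for the universality theorem: a morphism $\phi$ over $\A$ from $\E'$ to a resolution gives $\pi'\ell'_1=\pi\phi\ell_1'=\pi\ell_1\phi=0$ on $\E'_{-2}$.} that $\pi\circ\ell_1=0$ and $\pi(\ell_2(x,z))=[\pi x,\pi z]$ for $x,z\in\E_{-1}$. A Lie $\infty$-algebroid with a hook is said to \emph{terminate in $\A$}. It is \emph{universal for $\A$} if moreover $(\E,\ell_1,\pi)$ is a resolution of $\A$, that is, if $\pi$ is onto and the complex
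\[
\N=\ker\pi=\big(\cdots\longrightarrow\E_{-3}\longrightarrow\E_{-2}\longrightarrow\ker\pi|_{\E_{-1}}\longrightarrow0\big)
\]
is exact.
\end{definition}

\begin{example}\label{ex:basic}
For a Lie $\infty$-algebroid $\E$, the equation $J(\ell)=0$ on words of degree $-3$ shows that $\ell_2$ induces a Lie bracket on $B(\E)=\E_{-1}/\ell_1(\E_{-2})$. This is the \emph{basic Lie-Rinehart algebra} of $\E$. The projection is a hook, and $\E$ is universal for $B(\E)$ exactly when it is acyclic.
\end{example}

\subsubsection{Morphisms and their homotopies}

\begin{definition}
A \emph{morphism of Lie $\infty$-algebroids} from $\E'$ to $\E$ is an $\cO$-multilinear Lie $\infty$-morphism $\phi\colon S(\E')\to\E$ with $\rho\circ\phi=\rho'$ on $\E'_{-1}$. Given hooks $\pi'$ and $\pi$ to $\A$, it is \emph{over $\A$} if $\pi\circ\phi=\pi'$ on $\E'_{-1}$.
\end{definition}

\begin{definition}\label{def:homotopy}
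A \emph{homotopy} between two such morphisms $\phi_0,\phi_1$ is a pair of $\cO$-multilinear maps $\phi_t,h_t\colon S(\E')\to\K[t]\otimes\E$, of degrees $0$ and $-1$, such that:
\begin{enumerate}
\item $\phi_t$ is a morphism of Lie $\infty$-algebroids for each value of $t$ in $\K$, and is the given one for $t=0$ and $t=1$;
\item the $\Phi_t$-co-derivation $H_t$ attached to $h_t$ satisfies
\begin{equation}\label{eq:homotopy}
\frac{\dd\Phi_t}{\dd t}=Q\circ H_t+H_t\circ Q'.
\end{equation}
\end{enumerate}
\end{definition}

\begin{remark}
In \cite{LL} the parameter is real, and for each $w$ the paths $\phi_t(w)$ and $h_t(w)$ need only be piecewise rational, the first being continuous. Our homotopies are therefore homotopies in that sense too. All statements below hold for either notion.
\end{remark}

\section{Main results}\label{sec:main}

\subsection{The two theorems and the equivalence of categories}

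\subsubsection{Existence}

\begin{theorem}\label{thm:existence}
Let $\A$ be a Lie-Rinehart algebra over $\cO$, and let
\[
\cdots\stackrel{\dd}{\longrightarrow}\E_{-2}\stackrel{\dd}{\longrightarrow}\E_{-1}\stackrel{\pi}{\longrightarrow}\A\longrightarrow0
\]
be a resolution by projective $\cO$-modules. Then $\E$ has a Lie $\infty$-algebroid structure with $\ell_1=\dd$ for which $\pi$ is a hook.
\end{theorem}

\subsubsection{Universality and corollaries}

\begin{theorem}\label{thm:universal}
Let $\E'$ and $\E$ be Lie $\infty$-algebroids that terminate in $\A$, with $\E$ universal for $\A$.
\begin{enumerate}
\item There is a morphism of Lie $\infty$-algebroids from $\E'$ to $\E$ over $\A$.
\item Any two of them are joined by a homotopy made of morphisms over $\A$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Every Lie-Rinehart algebra $\A$ has a universal Lie $\infty$-algebroid. Between two of them there is a homotopy equivalence over $\A$, and only one up to homotopy.
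\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:existence} to a free resolution. Between two universal Lie $\infty$-algebroids, item (1) of Theorem \ref{thm:universal} gives morphisms in both directions. By item (2) they are unique up to homotopy, and their composites are homotopic to the identities.
\end{proof}

\begin{corollary}
The functor $B$ is an equivalence from the category of acyclic Lie $\infty$-algebroids over $\cO$, with homotopy classes of morphisms as arrows, to the category of Lie-Rinehart algebras over $\cO$.
\end{corollary}

\begin{proof}
Let $\E',\E$ be acyclic, with projections $\pi',\pi$ onto $B(\E'),B(\E)$. For a morphism $\phi$, the equation $R(\phi)=0$ on words of degree $-2$ shows that $\phi$ induces a Lie-Rinehart morphism $B(\phi)$. Along a homotopy, \eqref{eq:homotopy} gives $\frac{\dd}{\dd t}\pi\phi_t(x)=\pi\ell_1h_t(x)=0$ for $x\in\E'_{-1}$, so $B(\phi_t)$ is constant.

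Conversely, let $u\colon B(\E')\to B(\E)$ be a morphism. Then $u\circ\pi'$ is a hook, and $B(\phi)=u$ means that $\phi$ is over $B(\E)$ for this hook. By Theorem \ref{thm:universal}, such morphisms exist and are all homotopic. Thus two morphisms are homotopic if and only if they have the same image under $B$. In particular homotopy is an equivalence relation compatible with composition, and $B$ is fully faithful on homotopy classes. It is essentially surjective by Theorem \ref{thm:existence}.
\end{proof}

\subsection{Two lemmas}

\subsubsection{Correction degree by degree}

The first lemma contains the only induction of the proof. We write $\Hom^k_\cO$ for $\cO$-linear maps of degree $k$.

\begin{lemma}\label{lem:correction}
Let $\cP=\bigoplus_{n\geq1}\cP_{-n}$ be a graded projective $\cO$-module and $(\I,\dd)$ an exact complex of $\cO$-modules. Let $a\mapsto C_a$ be a map, not necessarily linear, from $\Hom^k_\cO(\cP,\I)$ to $\Hom^{k+1}_\cO(\cP,\I)$. Assume that for all $a$ and all $n\geq1$:
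\begin{enumerate}
\item[(i)] the restriction of $C_a-\dd\circ a$ to $\cP_{-n}$ depends only on the restriction of $a$ to $\cP_{>-n}$;
\item[(ii)] if $C_a$ vanishes on $\cP_{>-n}$, then $\dd\circ C_a$ vanishes on $\cP_{-n}$.
\end{enumerate}
Then $C_a=0$ for some $a$.
\end{lemma}

\begin{proof}
Suppose that $C_a$ vanishes on $\cP_{>-n}$, which is an empty condition for $n=1$. By (ii), $C_a$ maps $\cP_{-n}$ into $\ker\dd=\operatorname{im}\dd$. By projectivity there is an $\cO$-linear map $b\colon\cP_{-n}\to\I_{k-n}$ with $\dd\circ b=-C_a$ on $\cP_{-n}$. Extend $b$ by zero. By (i), $C_{a+b}=C_a+\dd\circ b=0$ on $\cP_{\geq-n}$. Start from $a=0$ and repeat this for $n=1,2,\dots$ The $n$-th step changes $a$ only on $\cP_{-n}$, so the process defines a map $a$ on all of $\cP$, and $C_a=0$ by (i).
\end{proof}

\subsubsection{Linearity of the Jacobiator and of the curvature}

The second lemma is the analogue of the fact that the curvature of a connection is a tensor.

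\begin{lemma}\label{lem:linear}
Let $(\E,\ell,\rho)$ be an almost Lie $\infty$-algebroid.
\begin{enumerate}
\item The Jacobiator $J(\ell)$ is $\cO$-multilinear.
\item Let $\F$ be any $\mathbb Z$-graded $\cO$-module with brackets $\ell_\F$ and an anchor $\rho_\F$. If $\phi\colon S(\E)\to\F$ is $\cO$-multilinear of degree $0$ and $\rho_\F\circ\phi=\rho$ on $\E_{-1}$, then $R(\phi)$ is $\cO$-multilinear.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ be a word and $y\in\E$. Sorting the terms of $Q$ and $\Phi$ by the factor that contains $y$ gives
\begin{equation}\label{eq:last}
Q(w\cdot y)=Q(w)\cdot y+(-1)^{|\wa|}\wa\cdot\ell(\wb\cdot y),\qquad
\Phi(w\cdot y)=\Phi(\wa)\cdot\phi(\wb\cdot y).
\end{equation}
Replace $y$ by $fy$ in the first formula and use \eqref{eq:leibniz}:
\begin{equation}\label{eq:Qf}
Q(w\cdot fy)=Q(w)\cdot fy+(-1)^{|\wa|}\wa\cdot\big(f\,\ell(\wb\cdot y)\big)+\wb\cdot\big(\rho(\wa)[f]\,y\big).
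\end{equation}
In the last term we have exchanged $\wa$ and $\wb$ by co-commutativity. This absorbs the sign, because $\rho$ vanishes outside degree $-1$.

(1) Apply $\ell$ to \eqref{eq:Qf} and use \eqref{eq:leibniz} on each of the three terms:
\begin{align*}
\ell Q(w\cdot fy)-f\,\ell Q(w\cdot y)={}&\rho(Qw)[f]\,y-\rho(\wa)[f]\,\ell(\wb\cdot y)\\
&+\rho(\wa)[f]\,\ell(\wb\cdot y)+\rho(\wb)\big[\rho(\wa)[f]\big]\,y.
\end{align*}
The two middle terms cancel. The remaining operator $\rho(Qw)+\rho(\wb)\circ\rho(\wa)$ is zero unless $|w|=-2$. It equals $\rho(\ell_1w)$ for $w\in\E_{-2}$, and $\rho(\ell_2(x,z))-[\rho(x),\rho(z)]$ for $w=x\cdot z$ with $x,z\in\E_{-1}$. Both vanish by \eqref{eq:anchor}.

(2) Apply $\phi$ to \eqref{eq:Qf}, and $\ell_\F$ to the second formula of \eqref{eq:last}:
\begin{align*}
\phi Q(w\cdot fy)-f\,\phi Q(w\cdot y)&=\rho(\wa)[f]\,\phi(\wb\cdot y),\\
\ell_\F\Phi(w\cdot fy)-f\,\ell_\F\Phi(w\cdot y)&=\rho_\F(\Phi\wa)[f]\,\phi(\wb\cdot y).
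\end{align*}
The right-hand sides agree. Indeed, $\rho_\F\circ\Phi$ and $\rho$ coincide on $S(\E)_{-1}=\E_{-1}$ and vanish in all other degrees.
\end{proof}

\subsection{Existence: proof of Theorem \ref{thm:existence}}\label{sec:existence}

Put $\rho=\rho_\A\circ\pi$ and $\N=\ker\pi$.

\smallskip
\noindent\textbf{Step 1: An almost Lie $\infty$-algebroid.}
Choose a dual basis of each projective module $\E_{-n}$. This gives homogeneous elements $e_i$ and $\cO$-linear forms $e^i$ such that every $y\in\E$ is the finite sum $\sum_ie^i(y)e_i$. Set
\[
\nabla_xy=\sum_i\rho(x)[e^i(y)]\,e_i,\qquad \beta(x,y)=\nabla_xy+(-1)^{|x||y|}\nabla_yx.
\]
Then $\beta$ is graded symmetric of degree $+1$, and $\beta(x,fy)=f\beta(x,y)+\rho(x)[f]\,y$. Hence $[\pi x,\pi y]-\pi\beta(x,y)$ defines an $\cO$-linear map $\bigodot^2\E_{-1}\to\A$. By projectivity it is $\pi\circ\gamma$ for an $\cO$-linear map $\gamma\colon\bigodot^2\E_{-1}\to\E_{-1}$. Define $\ell^\circ$ by $\ell^\circ_1=\dd$, $\ell^\circ_2=\beta+\gamma$ and $\ell^\circ_k=0$ for $k\geq3$. These brackets have anchor $\rho$, and $\pi$ is strict for them, which implies \eqref{eq:anchor}.

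\smallskip
\noindent\textbf{Step 2: Correction.}
Let $\cP=\bigoplus_{k\geq2}\bigodot^k\E$. For $a\in\Hom^1_\cO(\cP,\N)$, the brackets $\ell=\ell^\circ+a$ still have $\ell_1=\dd$ and anchor $\rho$, and $\pi$ is still strict. Their Jacobiator $C_a=J(\ell)$ is $\cO$-multilinear by Lemma \ref{lem:linear}. It vanishes in arity $1$ since $\dd^2=0$. It takes values in $\N$ by \eqref{eq:natural} and the Jacobi identity of $\A$. So $C_a\in\Hom^2_\cO(\cP,\N)$.

We check the hypotheses of Lemma \ref{lem:correction} on a word $w$ of degree $-n$. The point is that $Q(w)$ and all proper subwords of $w$ have degree $>-n$.
\begin{enumerate}
\item[(i)] We have $C_a(w)-\dd a(w)=\dd\ell^\circ(w)+\ell\big(Q(w)-\ell(w)\big)$. The element $Q(w)-\ell(w)$ has degree $-n+1$ and involves $\ell$ only on proper subwords of $w$. So the right-hand side depends only on $a$ in degrees $>-n$.
\item[(ii)] If $C_a$ vanishes in degrees $>-n$, then $Q^2(w)=C_a(w)$ by \eqref{eq:defects}. Therefore
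\[
\dd C_a(w)=\ell(Q^2w)=C_a(Qw)=0.
\]
\end{enumerate}
The lemma gives $a$ with $J(\ell^\circ+a)=0$. \qed

\subsection{Universality: proof of Theorem \ref{thm:universal}}

Both items are special cases of the next statement, in which $\F$ need not be projective or negatively graded.

\begin{proposition}\label{prop:lift}
Let $\E'$ be a Lie $\infty$-algebroid. Let $\F$ and $\G$ be $\mathbb Z$-graded $\cO$-modules with Lie $\infty$-algebra structures, and assume that the brackets $\ell$ of $\F$ have an anchor $\rho$. Let $p\colon\F\to\G$ be a strict $\cO$-linear map whose kernel $\I$ is exact for $\ell_1$ and satisfies $\rho(\I)=0$.

Let $\phi\colon S(\E')\to\F$ be $\cO$-multilinear of degree $0$, with $\rho\circ\phi=\rho'$ on $\E'_{-1}$. If $p\circ\phi$ is a Lie $\infty$-morphism, then there is an $\cO$-multilinear Lie $\infty$-morphism $\psi\colon S(\E')\to\F$ with $p\circ\psi=p\circ\phi$.
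\end{proposition}

\begin{proof}
Let $\cP=\bigoplus_{k\geq1}\bigodot^k\E'$. For $a\in\Hom^0_\cO(\cP,\I)$, put $\psi=\phi+a$ and $C_a=R(\psi)$. Since $\rho\circ\psi=\rho\circ\phi$, the map $C_a$ is $\cO$-multilinear by Lemma \ref{lem:linear}. Since $p\circ\psi=p\circ\phi$, it takes values in $\I$ by \eqref{eq:natural}. We check the hypotheses of Lemma \ref{lem:correction} on a word $w$ of degree $-n$.
\begin{enumerate}
\item[(i)] We have $C_a(w)-\ell_1a(w)=\ell_1\phi(w)+\ell\big(\Psi(w)-\psi(w)\big)-\psi(Q'w)$. This involves $a$ only on proper subwords of $w$ and on $Q'w$, which have degree $>-n$.
\item[(ii)] If $C_a$ vanishes in degrees $>-n$, then $(Q\Psi-\Psi Q')(w)=C_a(w)$ by \eqref{eq:defects}. Apply $\ell$, and use $\ell Q=0$ and $(Q')^2=0$:
\[
\ell_1C_a(w)=-\ell\Psi(Q'w)=-C_a(Q'w)=0.
\]
\end{enumerate}
The lemma gives $a$ with $R(\phi+a)=0$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:universal}, item 1)]
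By projectivity, $\pi'$ lifts through $\pi$ to an $\cO$-linear map $\phi\colon\E'_{-1}\to\E_{-1}$. Extend it by zero to $S(\E')$. Then $\rho\circ\phi=\rho_\A\circ\pi'=\rho'$ on $\E'_{-1}$, and $\pi\circ\phi=\pi'\circ\pr$ is a Lie $\infty$-morphism because $\pi'$ is strict. Apply Proposition \ref{prop:lift} to $p=\pi\colon\E\to\A$, whose kernel $\N$ is exact and killed by $\rho$.
\end{proof}

For the second item we recall the extension of scalars to polynomial forms. Let $\Omega=\K[t]\oplus\K[t]\,\dd t$, with $|\dd t|=1$ and the de Rham differential $\dd_\Omega$. Then $\Omega\otimes\E$ is a Lie $\infty$-algebra: one extends the $\ell_k$ multilinearly over $\Omega$, with Koszul signs, and adds $\dd_\Omega$ to $\ell_1$. Let $\mu\colon S(\Omega\otimes\E)\to\Omega\otimes S(\E)$ be the algebra morphism which is the identity on $\Omega\otimes\E$. By construction, the co-derivation $Q_\Omega$ of these brackets satisfies
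\begin{equation}\label{eq:mu}
\mu\circ Q_\Omega=(\dd_\Omega\otimes\id+\id\otimes Q)\circ\mu .
\end{equation}
For $s\in\K$, setting $t=s$ and $\dd t=0$ defines a strict $\cO$-linear map $\ev_s\colon\Omega\otimes\E\to\E$.

\begin{proof}[Proof (of Theorem \ref{thm:universal}, item 2)]
Let $\phi_0,\phi_1$ be morphisms from $\E'$ to $\E$ over $\A$.

\smallskip
\noindent\textbf{Step 1: Paths with constant image in $\A$.}
Consider
\[
\F=1\otimes\E+\Omega\otimes\N\ \subset\ \Omega\otimes\E .
\]
It is the inverse image of the subalgebra $1\otimes\A$ under the strict map $\id\otimes\pi$, so it is stable under the brackets. As $\rho(\N)=0$, we can define $\rho_\F(1\otimes x+\nu)=\rho(x)$ for $\nu\in\Omega\otimes\N$. This is an anchor. Indeed, $\ell_2(\xi,f\eta)-f\ell_2(\xi,\eta)$ is $\rho(x)[f]\,\eta$ for $\xi=1\otimes x$ and is zero for $\xi\in\Omega\otimes\N$, while the other brackets are $\cO$-multilinear.

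Let $p=(\ev_0,\ev_1)\colon\F\to\E\times\E$, where the target has componentwise brackets. If $\ev_0(1\otimes x+\nu)=0$, then $x\in\N$. Hence $\ker p=\Omega_\partial\otimes\N$, where $\Omega_\partial\subset\Omega$ is the subcomplex of forms killed by both evaluations. This kernel is killed by $\rho_\F$. It is exact, being the tensor product over a field of a complex with an exact complex.

\smallskip
\noindent\textbf{Step 2: Correction of the straight line.}
Since $\phi_1-\phi_0$ takes values in $\N$, the $\cO$-multilinear map
\[
\phi=1\otimes\phi_0+t\otimes(\phi_1-\phi_0)
\]
takes values in $\F$. We have $\rho_\F\circ\phi=\rho'$ on $\E'_{-1}$, and $p\circ\phi=(\phi_0,\phi_1)$ is a Lie $\infty$-morphism. Proposition \ref{prop:lift} gives an $\cO$-multilinear Lie $\infty$-morphism $\psi\colon S(\E')\to\F$ with $\ev_0\circ\psi=\phi_0$ and $\ev_1\circ\psi=\phi_1$.

\smallskip
\noindent\textbf{Step 3: Reading off the homotopy.}
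Write $\psi=\phi_t+\dd t\,h_t$, with $\phi_t$ and $h_t$ valued in $\K[t]\otimes\E$. Each $\phi_s=\ev_s\circ\psi$ is an $\cO$-multilinear Lie $\infty$-morphism by \eqref{eq:natural}. It is over $\A$, and so respects the anchors, because $\pi\circ\ev_s=\pi\circ\ev_0$ on $\F$. Since $(\dd t)^2=0$, we have
\[
\mu\Psi(w)=\Phi_t(w)+\dd t\;h_t(\wa)\cdot\Phi_t(\wb)=\Phi_t(w)+\dd t\,H_t(w).
\]
Apply $\mu$ to $Q_\Omega\Psi=\Psi Q'$ and use \eqref{eq:mu}. The coefficient of $\dd t$ reads $\frac{\dd}{\dd t}\Phi_t-QH_t=H_tQ'$, which is \eqref{eq:homotopy}.
\end{proof}

\section{Examples of the construction}\label{sec:examples}

\subsection{The brackets on a free resolution}

Suppose that $\E$ is free, with homogeneous basis $(e_i)$. Choose a $\K$-linear section $s\colon\A\to\E_{-1}$ of $\pi$, and a $\K$-linear map $\sigma\colon\operatorname{im}\dd\to\E$ of degree $-1$ with $\dd\circ\sigma=\id$. All the lifts of Section \ref{sec:existence} can be made by applying $s$ or $\sigma$ on monomials in the $e_i$. One finds $\ell_2(e_i,e_j)=s[\pi e_i,\pi e_j]$ for $e_i,e_j$ of degree $-1$. For every other monomial $w$ of arity at least $2$,
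\[
\ell(w)=-\sigma\Big({\sum}'\,\ell\big(\ell(\wa)\cdot\wb\big)\Big),
\]
where the sum runs over the terms of $\Delta w$ in which both subwords are non-empty. The right-hand side uses $\ell$ only in degrees $>|w|$, where it has already been extended from monomials by \eqref{eq:leibniz}. So one recursion computes all the brackets, although $s$ and $\sigma$ cannot in general be chosen $\cO$-linear.

\subsection{The homotopy for a resolution of length two}

Suppose that $\E$ is universal and $\E_{-n}=0$ for $n\geq3$. Then $\ell_1\colon\E_{-2}\to\N_{-1}$ has an $\cO$-linear inverse $\sigma$. Let $\phi_0,\phi_1$ be morphisms from $\E'$ to $\E$ over $\A$, and put $u=\phi_1-\phi_0$. For $x,z\in\E'_{-1}$, the curvature of the straight line is $\dd t\,u(x)$ on $x$. On $x\cdot z$, its part without $\dd t$ is $t(t-1)\,\ell_2(ux,uz)$. Correcting these two terms gives
\[
h_t(x)=\sigma u(x),\qquad
\phi_t(x\cdot z)=(\phi_0+tu)(x\cdot z)+t(1-t)\,\sigma\ell_2(ux,uz).
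\]
On all other words, $h_t=0$ and $\phi_t=\phi_0+tu$, respectively. The two morphisms are thus joined by a homotopy of degree at most two in $t$.

\end{document}
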